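# Graded cellular structures on Temperley–Lieb algebras with one and two boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the blob algebra is graded cellular over every field and for all values of its parameters, with an explicit homogeneous basis. For two boundaries we assume that $q^2\ne1$ and that the characteristic is not two. We prove that the symplectic blob algebra is graded cellular whenever $\kappa\neq0$, and we determine the graded characters of all simple modules of the two-boundary Temperley–Lieb algebra. In characteristic zero it follows that the graded decomposition numbers are computed by an algorithm of LLT type.

## 1. Introduction.

The blob algebra $b_n$ of Martin and Saleur [MS] arises when the lines of a Temperley–Lieb diagram may interact with one boundary. With two boundaries one obtains an infinite dimensional algebra $A_n$ [GN], and its finite dimensional quotient, the symplectic blob algebra $B_n$ [MGP].

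Plaza and Ryom-Hansen [PR] proved that $b_n$ is graded cellular. They work over $\mathbb C$, with $q$ a root of unity of odd order $l$ and with blob parameter $m\not\equiv0,\pm1 \bmod l$. Their grading comes from a Khovanov–Lauda–Rouquier (KLR) algebra through [BK]. The extensions to other fields and higher levels in [Bo] and [LR] retain the condition on $m$, under the name adjacency-free, and Hazi, Martin and Parker suggested that it might be relaxed [HMP]. For the decomposition numbers of $b_n$ see [CGM], [Pl], [LP] and [BCH].

The closest earlier work is that of Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy [BDDMP]. Under standing assumptions on the parameters, they prove that $B_n$ is a graded cellular quotient of an orientifold KLR algebra. They leave the simple modules open, and in their Conjecture 6.2 they propose an LLT-style algorithm, modelled on [KN], for the graded decomposition numbers.

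We first remove all hypotheses from the theorem of [PR]. Theorem 5.2 gives a graded cellular basis of $b_n$ over any field and for any parameters. We then remove the restrictions on the boundary parameters in the cellularity theorem of [BDDMP]. By Theorem 5.3, $B_n$ is graded cellular whenever $\kappa\ne0$, and by Example 7.3 this condition cannot be dropped. Our gradings are isomorphic to the KLR gradings used in these papers.

Finally, Theorems 6.3 and 6.4 classify the simple $A_n$-modules and give their graded characters. These depend on the characteristic only through the dimensions of the simple modules of the Temperley–Lieb algebra with loop value $2$. Corollary 6.5 establishes the LLT-style algorithm in characteristic zero. We state it as a matrix factorization, valid for every graded cellular basis, and do not restate it in the tableau language of [BDDMP].

For two boundaries we assume throughout that $q^2\neq1$ and $\operatorname{char}k\ne2$. The remaining cases are not treated here.

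Our method is to let the algebras act faithfully on rings of functions built from a conic, and to read off the grading there. Obtaining gradings from polynomial representations is a known idea, see [We]. The local model that results is a form of Elias' two-colour Soergel calculus [El], whose relation to $b_n$ is studied in [LP], [LPR] and [BCH]. Generically, our representation of $A_n$ is the path representation of [GN].

Section 2 fixes notation and Section 3 constructs the representations. Section 4 gives the gradings and Section 5 the cellular bases. Section 6 treats the simple modules, and Section 7 contains examples.

## 2. Notation and setup.

### 2.1. The algebras.

Let $k$ be a field and $\delta\in k$. The Temperley–Lieb relations on $U_1,\dots,U_{n-1}$ are $U_i^2=\delta U_i$, $U_iU_{i\pm1}U_i=U_i$, and $U_iU_j=U_jU_i$ for $|i-j|>1$.

**Definition 2.1.** For $a,\gamma\in k$, the blob algebra $b_n$ has a further generator $\beta$ with
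$$\beta^2=a\beta,\qquad U_1\beta U_1=\gamma U_1,\qquad \beta U_i=U_i\beta\quad(i\ge2).$$

In [PR] one has $a=1$, $\delta=-(q+q^{-1})$ and $\gamma=-[m-1]/[m]$.

In the two-boundary case $k$ is algebraically closed of characteristic different from $2$, and $q,q_L,q_R\in k^\times$ with $q^2\neq1$. We put $[\![x]\!]=x+x^{-1}$ and $\delta=-[\![q]\!]$.

**Definition 2.2.** The algebra $A_n$ has further generators $U_0,U_n$. Generators with $|i-j|>1$ commute, $U_0^2=-[\![q_L]\!]U_0$, $U_n^2=-[\![q_R]\!]U_n$, and for $n\ge2$
$$U_1U_0U_1=[\![q_Lq^{-1}]\!]U_1,\qquad U_{n-1}U_nU_{n-1}=[\![q_Rq^{-1}]\!]U_{n-1}.$$
Let $I_0$ and $I_1$ be the products of the $U_i$ with $i$ even and with $i$ odd. For $\kappa\in k$, the algebra $B_n$ is the quotient by $I_0I_1I_0=\kappa I_0$ and $I_1I_0I_1=\kappa I_1$.

We put $T_0=U_0+q_L$, $T_n=U_n+q_R$, and $T_i=U_i+q$ otherwise. We also put
$$T^\vee=T_1^{-1}\cdots T_{n-1}^{-1}T_nT_{n-1}\cdots T_1.$$

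Following [HM], a *graded cellular basis* is a cellular basis $\{C_{\mathfrak{st}}\}$ of homogeneous elements with $\deg C_{\mathfrak{st}}=\deg\mathfrak s+\deg\mathfrak t$ for an integer valued function $\deg$. We write $\dim_v$ for graded dimension, and $vM$ for $M$ with its degrees raised by one.

### 2.2. Diagrams.

Each of $b_n$ and $A_n$ is the endomorphism algebra of $n$ in a diagram category $\mathcal D$. For $b_n$, the lines adjacent to the leftmost region may carry one blob [MS], [CGM, Appendix]. For $A_n$, lines may end on the two sides of the rectangle. Each side has an even number of endpoints, and no line has both ends on the same side [GN, Proposition 3.5]. In both cases the diagrams form a basis. Reflection in a horizontal axis is written $*$.

Let $\mathcal D_j$ be the ideal of morphisms factoring through at most $j$ points, and let $K_j=\operatorname{End}(j)/\mathcal D_{j-2}$. Cutting a diagram into top, middle and bottom gives a finite set of diagrams $D:j\to n$ such that
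$$\mathcal D(j,n)/\mathcal D_{j-2}=\bigoplus_D DK_j,\qquad \mathcal D_j(n,n)/\mathcal D_{j-2}=\bigoplus_{D,D'}DK_jD'^*, \tag{2.1}$$
with each summand a copy of $K_j$.

In the two-boundary case, two lines ending on one side are read here as one line carrying a blob, as in [MGP]. Then $K_1=A_1$, and $K_j=k[U_0]\otimes k[U_j]$ has dimension four for $j\ge2$. Moreover $K_0=k[\sigma]$, where $\sigma$ consists of two horizontal lines, and for $j=0$ there are $2^n$ diagrams $D$.

The diagrams with no line from top to bottom span an ideal $\mathcal J$. In $A_n$ it is generated by $I_0$ and $I_1$. Adding two horizontal lines is a bimodule endomorphism $\sigma$ of $\mathcal J$, and $B_n=A_n/(\sigma-\kappa)\mathcal J$.

We write $x\otimes1$ for $x$ with a vertical line added on the right. In the two-boundary case this line passes over all lines going to the right side, and the crossings are resolved by the Kauffman relation. The resulting map $A_n\to A_{n+1}$ fixes $U_0,\dots,U_{n-1}$ and $T^\vee$.

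By the Reidemeister moves, this operation makes $\mathcal D$ a module category over the Temperley–Lieb category. Hence *bending*, $x\mapsto(x\otimes1^n)C$ with $C$ the diagram of $n$ nested cups, is a bijection $\mathcal D(n,n)\to\mathcal D(0,2n)$.

## 3. A polynomial representation.

### 3.1. Cups and caps.

Fix scalars $\nu$ and $h_j$, with $h_j$ depending only on the parity of $j$. Put
$$Q_j=c_{j-1}^2+\delta c_{j-1}c_j+c_j^2+h_jc_{j-1}+h_{j-1}c_j+\nu,\qquad P_n=k[c_0,\dots,c_n]/(Q_1,\dots,Q_n).$$
This ring is free of rank $2^n$ over $k[c_0]$ and over $k[c_n]$. We have
$$Q_{j+1}-Q_j=(c_{j+1}-c_{j-1})\xi_j,\qquad \xi_j=c_{j-1}+c_{j+1}+\delta c_j+h_j .$$

Define $\cup_j:P_n\to P_{n+2}$ by renaming $c_i$ as $c_{i+2}$ for $i\ge j$ and multiplying by $\xi_j$. Define $\cap_j:P_{n+2}\to P_n$ by setting $c_{j+1}=c_{j-1}$, reducing modulo $Q_j$, taking the coefficient of $c_j$, and renaming back.

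It is immediate that $\cap_{j\pm1}\cup_j=1$, that $\cap_j\cup_j=\delta$, and that distant operators commute. So a Temperley–Lieb diagram with polynomials in its regions defines an operator, which depends only on its isotopy class. For $U_j=\cup_j\cap_j$, evaluation on $1$ and $c_j$ gives
$$\xi_j=U_jc_j+c_jU_j+(\delta c_{j-1}+h_{j-1})U_j. \tag{3.1}$$
Thus all the $c_j$ lie in the algebra generated by $c_0$, $c_1$ and the $U_j$.

### 3.2. One boundary.

Take $\nu=0$, $h_0=-a$ and $h_1=\gamma-\delta a$, and replace $P_n$ by $P_n/(c_0)$. Then $c_1^2=ac_1$ and $\cap_1c_1\cup_1=\gamma$. Reading a blob as the variable of the region just behind it, we obtain a representation $\rho$ of $\mathcal D$.

**Theorem 3.1.** *The representation $\rho$ of the blob category is faithful.*

*Proof:* By bending it is enough to show that the vectors $\rho(D)1$, for diagrams $D:0\to N$, are linearly independent.

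The vector $\rho(D)1$ is a product. It has a factor $c_{i-1}+c_j+\delta c_i+h_i$ for each cup with ends $i<j$, and a further factor $c_i$ if that cup has a blob. In the lexicographic order with $c_N>\dots>c_1$, the $Q_j$ form a Gröbner basis with leading terms $c_j^2$. So the leading monomial of $\rho(D)1$ is squarefree, and it records the right ends of all cups and the left ends of the blobbed cups.

Only outermost cups have blobs. Hence $D$ is recovered by reading this monomial from left to right. ∎

### 3.3. Two boundaries.

Take $h_j=0$ and $\nu=(q-q^{-1})^2$, and put
$$X_j=q^j\,\frac{c_j-q^{-1}c_{j-1}}{q-q^{-1}}.$$
With $X=X_1$ we have $P_1=k[X^{\pm1}]$, $c_0=[\![q^{-1}X]\!]$ and $c_1=[\![X]\!]$. Let
$$\partial g=\frac{g(X)-g(X^{-1})}{X-X^{-1}},\qquad f=-q_L^{-1}X^{-1}(X-\alpha_1)(X-\alpha_2),$$
where $\alpha_1=q_Lq_R$ and $\alpha_2=-q_Lq_R^{-1}$. The operator $\partial$ is $k[c_1]$-linear, so it extends to $P_n$.

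**Theorem 3.2.** *The rules $U_0\mapsto f\partial$, $T^\vee\mapsto XT_0^{-1}$ and $U_j\mapsto\cup_j\cap_j$ for $0<j<n$ define a faithful representation $\rho$ of $A_n$ on $P_n$. It extends to a faithful representation of $\mathcal D$.*

*Proof:* **The relations.** Since $\partial f=-[\![q_L]\!]$, the quadratic relation for $U_0$ holds. On $P_1$, the operator $T^\vee=Xf\partial+q_L^{-1}X$ has trace $q_R-q_R^{-1}$ and determinant $-1$ over $k[c_1]$. This gives its quadratic relation.

We have $\partial\xi_1=q^{-1}-q$. The coefficients of $c_1$ in $X$, $X^{-1}$, $X^2$ are $q$, $-q^{-1}$, $q^2c_0$, each divided by $q-q^{-1}$. Therefore
$$\cap_1X\cup_1=-q^2c_0,\qquad \cap_1U_0\cup_1=[\![q_Lq^{-1}]\!],\qquad \cap_1(T^\vee-q_R)\cup_1=[\![q_Rq^{-1}]\!].$$

After conjugation by $T_{n-1}\cdots T_1$, the relations involving $U_n$ reduce to the ones just checked and to two commutation rules. The first is that $T^\vee$ commutes with $U_2,\dots,U_{n-1}$, which is clear. The second is that $T_0$ commutes with $T_1T^\vee T_1^{-1}$.

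The formula for $\cap_1X\cup_1$ and (3.1) give $T_1X_1T_1=X_2$, and likewise $T_jX_jT_j=X_{j+1}$. So $T_1T^\vee T_1^{-1}=X_2(T_1T_0T_1)^{-1}$. Now $X_2$ commutes with $T_0$ because it is a polynomial in $c_1,c_2$. Also $T_1T_0T_1$ commutes with $T_0$, by the relations for $U_0^2$ and $U_1U_0U_1$.

**Generic simplicity.** Extend scalars to $k(z)$, where $c_n=[\![z]\!]$. Then $P_n$ becomes the ring of functions on the walks $\mathfrak t(0),\dots,\mathfrak t(n)=0$ in $\mathbb Z$ with steps $\pm1$, and $c_j=[\![zq^{\mathfrak t(j)}]\!]$. Since $q^2\ne1$, the $c_j$ separate these walks. For $0\le j<n$, the operator $U_j$ has nonzero entries between walks that differ only at $j$. So $\rho(A_n)$ spans the full matrix algebra.

**Injectivity.** Let $N=2n$ and $H=A_NI_1$. Right multiplication by $I_0I_1$ acts on $H$ as $\sigma$. By (2.1), $H$ is free over $k[\sigma]$ of rank at most $2^N$.

The operator $\rho(I_1)$ factors through $P_0$, so $\rho(I_1I_0I_1)=\phi(c_N)\rho(I_1)$ for some polynomial $\phi$. By generic simplicity, $\rho(H)$ has rank $2^N$ over $k[c_N]$. As it is finitely generated over $k[\sigma]$, the polynomial $\phi$ is not constant, and the $k[\sigma]$-rank of $\rho(H)$ is at least $2^N$. Hence $\rho$ is injective on $H$.

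If $x\in A_n$ and $\rho(x)=0$, then $\rho$ kills the element of $H$ obtained by composing $(x\otimes1^n)C$ with the caps of $I_1$. So $x=0$.

**The category.** Let $\cup$ and $\cap$ denote the rightmost cup and cap. Any other cup or cap is a product of one of these with some $U_i$. Moreover $\cup x=(x\otimes1^2)\cup$, and similarly for $\cap$. So every morphism has the form $\cap^ix\,\cup^j$ with $x\in A_N$, both in $\mathcal D$ and among the operators, and sums and products are computed by the same rules in both. In both, such a morphism vanishes exactly when $(\cup^i\cap^i)x(\cup^j\cap^j)$ vanishes in $A_N$. The claim follows. ∎

From now on we identify $\mathcal D$ with its image. The last variable $c=c_n$ commutes with all morphisms.

## 4. Grading the algebras.

If $a=\gamma=0$, the blob relations are homogeneous for $\deg\beta=2$ and $\deg U_i=0$, and the diagram basis is graded cellular. This is the nil-blob grading, compare [LPR]. *We assume from now on that $(a,\gamma)\ne(0,0)$.*

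### 4.1. Walls and paths.

Let $\Gamma$ be the bipartite graph with an even and an odd copy of $k$ as vertices, and the zeros of $Q_1$ as edges. The neighbours of a vertex are the roots of a monic quadratic. We call the vertex a *wall* if this quadratic has a double root, and *regular* otherwise.

In the blob case we keep only the component of the even vertex $0$. Its vertices are the $\pi_i$, $i\in\mathbb Z$, taken with the parity of $i$, where
$$\pi_0=0,\qquad \pi_1=a,\qquad \pi_{i+1}+\pi_{i-1}+\delta\pi_i+h_i=0.$$
The differences $d_i=\pi_{i+1}-\pi_{i-1}$ satisfy
$$d_0=a,\qquad d_1=-\gamma,\qquad d_{i+1}+\delta d_i+d_{i-1}=0, \tag{4.1}$$
and $\pi_i$ is a wall exactly when $d_i=0$.

In the two-boundary case the neighbours of $[\![z]\!]$ are $[\![q^{\pm1}z]\!]$, and the walls are given by $z=\pm1$.

In both cases no two walls are adjacent. A component of $\Gamma$ is a line, a cycle, a half-line or a segment, and its walls are its ends.

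In the two-boundary case an edge $(p,p')$ is a value of $X$, and we let $o(p,p')$ be the order of vanishing of $f$ there. We also place a *mark* on each of the odd vertices $[\![\alpha_1]\!]$ and $[\![\alpha_2]\!]$, which may coincide. In the blob case $o=0$ and there are no marks.

The points of $P_n$ are the paths $\mathbf p=(p_0,\dots,p_n)$ in $\Gamma$ with $p_0$ even. In the blob case $p_0=0$.

**Lemma 4.1.** *There are local coordinates $y$ at the regular vertices and $w$ at the walls with the following property. The completion of $P_n$ at $\mathbf p$ is the completion of the algebra $G_{\mathbf p}$ generated by the coordinates $y_j$ or $w_j$ at the $p_j$, subject to*
$$y_i=y_j\quad\text{or}\quad w_i=y_j^2\qquad(|i-j|=1).$$
*In the blob case there is the further relation that the coordinate at $p_0$ is zero.*

*Proof:* In the two-boundary case label the successive vertices of a component by $[\![z^0]\!]$, with $z^0$ multiplied by $q$ at each step. Near such a vertex put $y=z/z^0-z^0/z$, and put $w=y^2$ at a wall. The ratio $z/z^0$ is preserved along edges, and the claim follows since $\operatorname{char}k\ne2$.

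In the blob case put $x_j=c_j-p_j$, so that
$$Q_j=ux_{j-1}+u'x_j+x_{j-1}^2+\delta x_{j-1}x_j+x_j^2 .$$
Here $u=0$ exactly when $p_j$ is a wall, and $u'=0$ exactly when $p_{j-1}$ is a wall. We show inductively that $x_j=0$ at walls and $x_j^2=0$ elsewhere.

If $p_{j-1}$ is a wall, the new relation is $x_j^2=0$. Otherwise $x_{j-1}^2=0$, and locally the new relation is $x_j=-(u/u')x_{j-1}$. This completes the induction.

If $\Gamma$ has a wall, it is a tree, and rescaling the $x_j$ gives the lemma. If it has none, all $x_j$ vanish. ∎

We grade $G_{\mathbf p}$ by $\deg y=2$ and $\deg w=4$, and we place $1\in G_{\mathbf p}$ in degree
$$-\#\{j\ge1: p_j\text{ is a wall}\}+\sum_{j=1}^n(-1)^jo(p_{j-1},p_j). \tag{4.2}$$
We write $e(\mathbf p)$ for the idempotent of $\mathbf p$. We put $[p]=1$ if $p$ is a wall and $[p]=0$ otherwise.

### 4.2. Homogeneous generators.

Consider a cup or cap that creates or removes a piece $(p,p',p)$ of a path, in positions $j-1,j,j+1$. Up to multiplication by units, it is one of the following maps.

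- The map $\mathsf{cup}$ is the natural map if $p'$ is regular, and multiplication by $y_{j-1}+y_{j+1}$ if $p'$ is a wall.
- The map $\mathsf{cap}$ identifies the coordinates in positions $j\pm1$. If $p$ is a wall, it then takes the coefficient of $y_j$.

For the cup, note that $\xi_j$ is the difference between $c_{j+1}$ and the root of $Q_j$ conjugate to $c_{j-1}$. For the cap, note that the coefficient of $c_j$ is a Frobenius form, and that two such forms on a local factor differ by a unit. By (4.2),
$$\deg\mathsf{cup}=\deg\mathsf{cap}=[p']-[p]. \tag{4.3}$$

In the two-boundary case, let $p_1$ carry $m$ marks. If $p_1$ is regular, let $\mathbf p'$ be obtained by replacing $p_0$ with the other neighbour $p_0'$ of $p_1$. Then $e(\mathbf p)U_0e(\mathbf p)$ is multiplication by a function. The component $e(\mathbf p')U_0e(\mathbf p)$ is a unit times
$$y_1^{o(p_0',p_1)}:G_{\mathbf p}\to G_{\mathbf p'},\qquad\text{of degree } m.$$
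If $p_1$ is a wall, then $U_0e(\mathbf p)$ is a unit times
$$y_0^m\partial,\qquad\text{of degree } 2m-2,$$
where $\partial$ now takes the coefficient of $y_0$. We call these two kinds of maps *boundary maps*.

Let $\mathcal G$ be the graded category on the $G_{\mathbf p}$ generated by $\mathsf{cup}$, $\mathsf{cap}$, the boundary maps and the multiplication operators.

**Theorem 4.2.** *The algebras $b_n$, $A_n/(c_n-p)^N$ for $p\in k$ and $N\ge 1$, and $B_n$ are $\mathbb Z$-graded. They are generated by the $e(\mathbf p)$, the $y_j$ and the homogeneous normalizations of the $e(\mathbf p')U_je(\mathbf p)$.*

*Proof:* By (3.1), all multiplication operators belong to $\mathcal D$. So the units above can be removed within $\mathcal D$. In the blob case this shows that $\mathcal D$ and $\mathcal G$ have the same morphisms.

In the two-boundary case, let $t$ be the coordinate at the last vertex $p$. The same argument, with Theorem 3.2 and the flatness of completion, identifies the completion of $\mathcal D$ at $p$ with $\mathcal G\otimes_{k[t]}k[[t]]$. Dividing by $t^N$ gives the second claim.

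For $B_n$, generic simplicity shows that $\sigma$ acts on $\mathcal J$ as multiplication by a polynomial $\phi(c)$, one for each parity of $n$. At any vertex, $\phi(c)-\kappa$ is a unit times a power of $t$. So it suffices to show that $\mathcal J$ is graded.

Each $\mathcal D_j$ is graded, being generated by identity morphisms. Recall also that the maximal ideals of a finite dimensional graded algebra are graded. In odd parity, $\mathcal J$ is generated by the maximal ideal $(U_0,U_1)$ of $A_1$. In even parity, $\mathcal J/\mathcal D_0$ is generated by $kU_0U_2\subset K_2$, which is the annihilator of a maximal ideal. So $\mathcal J$ is graded. ∎

**Lemma 4.3.** *The category $\mathcal G$ has a homogeneous anti-involution $\circledast$ that fixes the multiplication operators and preserves all $\mathcal D_j$, and also $\mathcal J$ in the two-boundary case.*

*Proof:* We first find an anti-involution $\dagger$ of $\mathcal D$ that exchanges cups and caps and fixes the $c_j$, and also $U_0$ in the two-boundary case. In the blob case take $\dagger=*$ and use (3.1).

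In the two-boundary case work over $k(z)$. Let $\int g$ be the coefficient of $c_0\cdots c_{n-1}$ in $g$, with respect to the basis of squarefree monomials. Consider the form $\int\omega gg'$, where $\omega$ is a nowhere vanishing function of the starting point of a walk. Cups and caps are adjoint for every $\omega$, as one sees by extracting the coefficients of $c_0,c_1,\dots$ in turn.

The operator $f\partial$ is self-adjoint provided that $\omega f$ is unchanged when the first step of a walk is reflected. This condition prescribes the ratios $\omega(i+1)/\omega(i-1)$, so it can be met. Let $\dagger$ be the adjoint. It is trivial on $K_2$, and on $A_1$ it sends $T^\vee$ to a conjugate, so it preserves $\mathcal J$.

Now $\dagger$ sends each homogeneous generator to a generator of the same degree, up to units. So it preserves the filtration by degrees $\ge d$. Let $\circledast$ be the associated graded map. ∎

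### 4.3. Comparison with KLR gradings.

The gradings in [PR] and [BDDMP] are transported through the isomorphisms of [BK] and of [VV], [PW]. We use the following description of the generators.

- The $e(\mathbf i)$ are the generalized weight idempotents of the $X_r$.
- The element $y_re(\mathbf i)$ has degree $2$ and is a unit times $(X_r-i_r)e(\mathbf i)$.
- The element $\psi_re(\mathbf i)=e(s_r\mathbf i)\psi_re(\mathbf i)$ has the form $(T_rg+g')e(\mathbf i)$. Here $g,g'$ are polynomials in the $X$'s and $g$ is invertible.
- Its degree is $-2$ if $s_r\mathbf i=\mathbf i$. Otherwise it is the number of valid equations $i_{r+1}=q^{\pm2}i_r$ for $r\ge1$, or $i_1^{\pm1}=\alpha_h$ for $r=0$.

This degree convention presupposes $\alpha_h\neq\pm1$.

**Proposition 4.4.** *A KLR grading of this form on $b_n$ or $B_n$ is isomorphic to ours, by an isomorphism fixing the weight idempotents.*

*Proof:* For the parameters of [PR], an affine substitution takes the conic of §3.2 to that of §3.3, with $c_0=[\![q^m]\!]$. The Jucys–Murphy elements then become $q^{-1}X_r$. So in both cases weights correspond to paths.

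Let $r\ge1$. If $p_{r-1}\neq p_{r+1}$, then $i_{r+1}=q^2i_r$ and $U_re(\mathbf p)=0=\psi_re(\mathbf i)$. If $p_{r-1}=p_{r+1}=[\![z]\!]$ and $p_r=[\![qz]\!]$, then $(i_r,i_{r+1})$ is proportional to $(z,z^{-1})$. By (4.3), the normalized $e(s_r\mathbf i)U_re(\mathbf i)$ then has the KLR degree. For $r=0$ the degrees agree by §4.2. When $s_r\mathbf i\neq\mathbf i$, the diagonal component of $U_r$ is a multiplication operator.

Hence each generator of degree $d$ for one grading lies in degrees $\ge d$ for the other. The two gradings therefore define the same filtration, and both are isomorphic to its associated graded algebra. ∎

## 5. Graded cellular bases.

**Lemma 5.1.** *Consider a chain of ideals exhausting $\mathcal G$, or a graded quotient of $\mathcal G$ preserved by $\circledast$. Suppose that each step is generated, modulo the previous one, by a homogeneous endomorphism $\theta=\theta^\circledast$ of even degree.*

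*Choose homogeneous morphisms $L_{\mathfrak t}$ into $n$ such that the $L_{\mathfrak t}\theta$ form a basis of the left module $\Delta$ generated by $\theta$, modulo the previous ideal. Suppose that each step has dimension $(\dim\Delta)^2$ in $\operatorname{End}(n)$. Then the elements $L_{\mathfrak s}\theta L_{\mathfrak t}^\circledast$ form a graded cellular basis of $\operatorname{End}(n)$, with $\deg\mathfrak t=\deg L_{\mathfrak t}+\frac12\deg\theta$.*

*Proof:* The map $x\theta\otimes\theta x'\mapsto x\theta x'$ is a bimodule surjection from $\Delta\otimes\Delta^\circledast$ onto the step. By the dimension hypothesis it is bijective. ∎

### 5.1. The blob algebra.

Order $\mathbb Z$ by $0\prec1\prec-1\prec2\prec-2\prec\cdots$. A walk $\mathfrak t$ of length $n$ from $0$ to $\lambda$ gives the path $(\pi_{\mathfrak t(j)})_j$. Let $\mathbf p^\lambda$ be the path of the shortest walk to $\lambda$, and put
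$$\theta_\lambda=\begin{cases}\beta\, e(\mathbf p^\lambda)&\text{if } a=0\text{ and }\lambda>0,\\ e(\mathbf p^\lambda)&\text{otherwise.}\end{cases}$$

We define a morphism $L_{\mathfrak t}$ from $\mathbf p^\lambda$ to the path of $\mathfrak t$, starting from the identity for the empty walk. Let $\mathfrak t'$ be $\mathfrak t$ without its last step $\mu\to\lambda$, and put
$$L_{\mathfrak t}=\begin{cases}(L_{\mathfrak t'}\otimes1)e(\mathbf p^\lambda)&\text{if }|\lambda|>|\mu|,\\ (L_{\mathfrak t'}\theta_1\otimes1)\,\mathsf{cup}&\text{if }(\mu,\lambda)=(1,0),\\ (L_{\mathfrak t'}\otimes1)\,\mathsf{cup}&\text{otherwise.}\end{cases}$$

Call $i\in\mathbb Z$ a wall if $d_i=0$ in (4.1). Its *inner* side is the side on which $\frac12$ lies.

**Theorem 5.2.** *Over any field, and for any $\delta,a,\gamma$, the blob algebra is graded cellular. If $(a,\gamma)\ne(0,0)$, a graded cellular basis is given by the elements $L_{\mathfrak s}\theta_\lambda L_{\mathfrak t}^\circledast$, for walks $\mathfrak s,\mathfrak t$ of length $n$ from $0$ to $\lambda$. The degree of $\mathfrak t$ is the number of steps leaving a wall on its inner side, minus the number of steps reaching a wall from its outer side.*

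*Proof:* Let $\eta_\lambda\in\operatorname{End}(|\lambda|)$ be $\beta$ for $\lambda>0$, and $1$ otherwise. In the order $\prec$, these elements generate the cell ideals of the diagram basis.

Modulo the ideal preceding $\lambda$, the $U_j$ vanish on $|\lambda|$ points. So by (3.1) each $c_j$ acts on $\eta_\lambda$ by the $j$-th entry of $\mathbf p^\lambda$. Hence $\theta_\lambda$ is congruent to a nonzero multiple of $\eta_\lambda$. By Lemma 5.1, it remains to show that the $L_{\mathfrak t}\theta_\lambda$ form a basis of the cell module $\Delta_n(\lambda)$.

Let $\mu\prec\mu'$ be the two neighbours of $\lambda$. Sorting half diagrams by the line through their last point gives an exact sequence of $b_{n-1}$-modules
$$0\to\Delta_{n-1}(\mu)\to\Delta_n(\lambda)\to\Delta_{n-1}(\mu')\to0.$$
For $\lambda\neq0$, the submodule arises by adding a vertical line, and the quotient by bending the last vertical line. For $\lambda=0$, both arise by bending, with and without a blob on the bent line.

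These are the operations defining $L_{\mathfrak t}$, apart from idempotents and the units in $\mathsf{cup}$. After moving the last variable through the cup, those factors act on the relevant $\eta$ by nonzero scalars. So the claim follows by induction on $n$.

By (4.3), a step $\mu\to\lambda$ towards $0$ contributes $[\pi_\mu]-[\pi_\lambda]$ to the degree. If $a=0$, each step $1\to0$ contributes a further $2$, and $\frac12\deg\theta_\lambda=1$ for $\lambda>0$. The number of steps $0\to1$ exceeds the number of steps $1\to0$ by one if $\lambda>0$, and by zero otherwise. This gives the stated degree. ∎

### 5.2. The symplectic blob algebra.

**Theorem 5.3.** *For all $q_L,q_R$ and all $\kappa\ne0$, the algebra $B_n$ is graded cellular.*

*Proof:* Work in $\mathcal D/(\sigma-\kappa)\mathcal J$. Since $\kappa\ne0$, every diagram in $\mathcal J$ is now a multiple of the same diagram with two more horizontal lines. So (2.1) remains true with $K_j$ replaced by
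$$\bar K_0=k,\qquad \bar K_1=B_1,\qquad \bar K_2=K_2/(U_0U_2),\qquad \bar K_j=K_j\quad(j>2).$$
By (2.1), it suffices to find a chain as in Lemma 5.1 inside each $\bar K_j$. The generators can then be lifted and symmetrized.

Note that $\operatorname{End}(G_{\mathbf p})$ is concentrated in even degrees. For $j\ne1$, the algebra $\bar K_j$ is commutative, so it is spanned by its components $e(\mathbf p)\bar K_je(\mathbf p)$ and is evenly graded. It is generated by elements fixed by $\dagger$, so $\circledast$ is trivial on it. Any graded composition series is a suitable chain.

The algebra $B_1$ has basis $1,U_0,U_1,U_0U_1,U_1U_0$. Its ideal $J=(U_0,U_1)$ has dimension four. It is generated by the idempotent $\kappa^{-1}U_0U_1$, whose corner algebra is $k$. This idempotent is conjugate to a homogeneous idempotent $\epsilon$ lying under some $e(\mathbf p)$.

The idempotent $\epsilon^\circledast\in J$ is conjugate to $\epsilon$ and also lies under $e(\mathbf p)$. So $\epsilon^\circledast B_1\epsilon$ is spanned by one element $\theta$ of even degree. It generates $J$, we have $\dim B_1\theta=2$, and $\theta^\circledast=\pm\theta$.

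The trace of $\circledast$ on $J$ is $\pm2$, with the same sign. It equals the trace of $\dagger$, which is $2$ because $J\cong B_1U_0\otimes U_0B_1$ and $U_0^\dagger=U_0$. So $\theta^\circledast=\theta$, and $0\subset J\subset B_1$ is the required chain. ∎

## 6. Simple modules and decomposition numbers.

We close $\mathcal G$ under shifts, sums and summands, and fix a component of $\Gamma$. The graded simple modules $L(M)$ of $b_n$ or $A_n$ correspond to the indecomposable summands $M$ of the $G_{\mathbf p}$ with $\mathbf p$ of length $n$. Moreover,
$$\dim_ve(\mathbf p)L(M)\ \text{ is the graded multiplicity of $M$ in }G_{\mathbf p}. \tag{6.1}$$
Every simple $A_n$-module arises in this way, since $A_n$ is finite over $k[c_n]$.

Suppose first that there are no walls. Then each $G_{\mathbf p}$ has rank one, and all generators have non-negative degree. Lift two paths with the same end to the universal cover of the component, with a common end. In the two-boundary case they are isomorphic exactly when no mark separates their starting points. In the blob case they are isomorphic exactly when their starting points agree. This determines (6.1), so from now on we assume that there is a wall.

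### 6.1. Reduction to the walls.

View $G_{\mathbf p}$ as a module over the ring $k[y]$ or $k[w]$ of its last vertex, where $w=y^2$. A step between regular vertices leaves this module unchanged, and it is an equivalence of categories since the corresponding cups and caps are invertible. So we merge all regular vertices into one. The sum in (4.2) now depends only on $p_0$ and $p_n$, and we absorb it into the module at $p_0$.

The steps to and from a wall $s$ are then
$$\operatorname{Res}_sY=v^{-1}Y,\qquad \operatorname{Ind}_sZ=Z\otimes_{k[w]}k[y].$$
They are biadjoint through $\mathsf{cup}$ and $\mathsf{cap}$, and
$$\operatorname{Res}_s\operatorname{Ind}_sZ=(v+v^{-1})Z,\qquad \operatorname{Hom}(\operatorname{Ind}_sZ,Y)\cong v\operatorname{Hom}(Z,\operatorname{Res}_sY). \tag{6.2}$$
The same formula holds for morphisms in the opposite direction.

If there are two walls $s,s'$, let $F$ denote either of $\operatorname{Res}_{s'}\operatorname{Ind}_s$ and $\operatorname{Res}_s\operatorname{Ind}_{s'}$. Then $F^\ell Z=Z\otimes V^{\otimes\ell}$, where $V$ has basis $1,y$ in degrees $-1,1$. There are degree zero maps between $Z$ and $F^2Z$, namely $1\mapsto y\otimes1+1\otimes y$ and the coefficient of $y$ in the product. They give the standard faithful action on $V^{\otimes\ell}$ of the Temperley–Lieb category $TL(2)$ with loop value $2$.

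A path of length zero gives either a regular object $Y$ or a wall object $Z$. In the second case we put $Y=\operatorname{Ind}Z$. We call these objects $Y$ the *seeds*. In the blob case there is just one.

In the two-boundary case the seeds are free of rank one over $k[y]$, and they are ordered along $\Gamma$. The boundary maps between consecutive seeds are $y^i$ in one direction and $y^j$ in the other. Both have degree $i+j$, the number of marks between the seeds. If this number is zero, we identify the seeds.

Let $m_s(Y)$ be the number of marks between $Y$ and $s$, including those on $s$. By passing to the seed nearest to $s$ and back, we find an endomorphism $y^i\partial y^j$ of $\operatorname{Res}_sY$ with $i+j=m_s(Y)$. Since $\partial y+y\partial=1$, the operator $y^{m_s(Y)}\partial$ is also an endomorphism.

**Lemma 6.1.** *If $m_s(Y)=0$, then $Y\cong\operatorname{Ind}_sZ$ with $Z$ of rank one. If $m_s(Y)=1$, then $\operatorname{Res}_sY$ is a sum of two objects of rank one.*

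*Proof:* In the second case $y\partial$ is an idempotent of degree zero. In the first case $y$ and $\partial$ give $\operatorname{Res}_sY=(v+v^{-1})Z$. The inclusion of $Z$ and the projection $\partial$ are adjoint to maps $\operatorname{Ind}_sZ\rightleftarrows Y$ of degree zero. These are bijections of rank one modules, so they are inverse up to a scalar. ∎

In the two-boundary case with two walls and no marks, the seed is induced from both walls. Then there is one indecomposable object at each vertex, of rank one, and $F$ acts as $v+v^{-1}$. This determines (6.1), and we exclude this case from now on.

Call a seed *induced* if it is $\operatorname{Ind}_sZ$, either by construction or by Lemma 6.1. Call it *proper* otherwise. The *pure* objects are the $F^\ell Z$ for induced seeds and the $F^\ell\operatorname{Res}_sY$ for proper seeds, with $\ell=0$ if there is only one wall. By (6.2), every path ending on a wall decomposes into shifts of pure objects.

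**Proposition 6.2.** *Morphisms between pure objects have non-negative degree. Those of degree zero are generated, under composition and $F$, by*

- *the maps of $TL(2)$,*
- *the idempotents $y\partial$ on $\operatorname{Res}_sY$ for $m_s(Y)=1$,*
- *inverse isomorphisms between $Z$ and one of the two summands of such a $\operatorname{Res}_sY$, when $\operatorname{Ind}_sZ$ is also a seed.*

*Proof:* Let $\mathcal N$ be generated, under composition and $F$, by the following maps between pure objects.

1. The maps of $TL(2)$.
2. Multiplication by $w$, by $y$ on the last factor $V$, and by $y$ on $\operatorname{Res}_sY$ for $Y$ proper.
3. For $Y$ proper, the maps $F\operatorname{Res}_sY\rightleftarrows\operatorname{Res}_{s'}Y$ given by adjunction.
4. The components of the boundary maps, restricted to a wall where necessary.

The maps in (2) and (3) have positive degree. For (4), note that $\operatorname{Res}_sY$ is pure unless $m_s(Y)=0$, in which case it is $(v+v^{-1})Z$.

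The endomorphism $y^m\partial$ has degree $2m-2$. For $m=0$ its only nonzero component is the identity of $Z$.

A boundary map between distinct seeds has degree at least $1$, and at most one of the two seeds has $m_s=0$. So its components have non-negative degree. Degree zero occurs only when the values of $m_s$ are $0$ and $1$. In that case the two boundary maps are $1$ and $y$ on $k[w]\oplus yk[w]$, and their degree zero components are the isomorphisms in the statement.

It remains to show that $\mathcal N$ contains every morphism. Call a morphism of wall objects *good* if its components lie in $\mathcal N$. Call a morphism of regular objects good if its restriction to each wall is good.

Good morphisms are closed under composition and under $\operatorname{Res}$. They are closed under $\operatorname{Ind}$, because $\operatorname{Res}_s\operatorname{Ind}_sg=g\oplus g$ and $\operatorname{Res}_{s'}\operatorname{Ind}_sg=Fg$. The boundary maps and $w$ are good by definition.

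The other generators are $y$ and the adjunction maps. These are natural, so it is enough to check them on pure objects $Z$, on the objects $\operatorname{Ind}_sZ$, and on proper seeds.

- On $Z$, the nonzero components of the adjunction maps are identities.
- On $\operatorname{Ind}_sZ$, the map $y$ restricts at $s$ to the components $1$ and $w$, and at $s'$ to a map in (2). On a proper seed it is good by (2).
- The maps $Y\rightleftarrows\operatorname{Ind}_s\operatorname{Res}_sY$ restrict at $s$ to the components $1$ and $y$.
- At $s'$ they restrict to maps $\operatorname{Res}_{s'}Y\rightleftarrows F\operatorname{Res}_sY$. For $Y$ proper these are in (3). For $Y=\operatorname{Ind}_sZ$ their components are $1$ and $y$ on $FZ$. For $Y=\operatorname{Ind}_{s'}Z$ they are the cup or cap of $TL(2)$, with or without a factor $y$.

So all morphisms are good. ∎

### 6.2. The classification.

The *basic* objects are the following.

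- The $Z$ coming from induced seeds.
- The two summands of $\operatorname{Res}_sY$, for $Y$ proper with $m_s(Y)=1$.
- The object $\operatorname{Res}_sY$, for every other proper seed.

We make the identifications given by Proposition 6.2.

Let $\mathsf T(j)$, $j\ge0$, be the indecomposable objects in the Karoubi envelope of $TL(2)$. They correspond to the indecomposable tilting modules for $SL_2$. Let $\tau_{\ell j}$ be the multiplicity of $\mathsf T(j)$ in the object $\ell$. This is the dimension of a simple Temperley–Lieb module, and it is known in every characteristic [Sp]. In characteristic zero $TL(2)$ is semisimple, and
$$\tau_{\ell j}=\binom{\ell}{(\ell-j)/2}-\binom{\ell}{(\ell-j)/2-1}.$$

**Theorem 6.3.** *Up to shift, the indecomposable wall objects are the following, without repetition.*

1. *If there is one wall, they are the basic objects.*
2. *If there are two walls, in the blob case or with two marks, they are the $\mathsf T(j)Z$ for $Z$ basic and $j\ge0$. We have $F^\ell Z=\bigoplus_j\tau_{\ell j}\mathsf T(j)Z$.*
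3. *If there are two walls and one mark, they are objects $Z^{(j)}$ of rank one, for $j\in\mathbb Z$. They are distinguished by the degrees of their generators, and $FZ^{(j)}=Z^{(j-1)}\oplus Z^{(j+1)}$.*

*The indecomposable regular objects are the proper seeds and the objects induced from those listed, again without repetition. All endomorphism algebras of indecomposable objects are non-negatively graded. The degree zero part is $\operatorname{End}(\mathsf T(j))$ for $\mathsf T(j)Z$ and its induced object, and it is $k$ otherwise.*

*Proof:* By Proposition 6.2, an isomorphism between summands of pure objects has degree zero.

In cases (1) and (2), the degree zero boundary maps only split off and identify the basic objects, and they commute with the maps of $TL(2)$. So for basic $Z\neq Z'$ there are no degree zero maps $F^\ell Z\to F^{\ell'}Z'$. For $Z=Z'$ these maps are exactly those of $TL(2)$. This proves (1) and (2).

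In case (3) every seed is induced. Take one, say $Y=\operatorname{Ind}_sZ$, so that $m_{s'}(Y)=1$. By Proposition 6.2, every pure object is a summand of some $F^\ell Z=Z\otimes V^{\otimes\ell}$.

On this object $y\partial$ is the projection onto $y$ in the first factor $V$. The elements $U_i-1$ of $TL(2)$ exchange adjacent factors, up to signs. So each monomial in $V^{\otimes\ell}$ spans a summand, and monomials of equal degree give isomorphic summands. The cup gives the same conclusion for different $\ell$. Monomials of different degrees give non-isomorphic summands, since isomorphisms have degree zero. This proves (3).

For indecomposable wall objects $M,M'$, formula (6.2) gives
$$\operatorname{Hom}(\operatorname{Ind}_sM,\operatorname{Ind}_sM')\cong(1+v^2)\operatorname{Hom}(M,M').$$
It also shows that all morphisms have positive degree between objects induced from different walls, and between a proper seed and an induced object.

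Finally, a proper seed is a cyclic module, with endomorphism algebra $k[y]$ or $k$. Two distinct proper seeds can occur only when there is one wall. Then one of their restrictions decomposes and the other does not, so they are not isomorphic. ∎

**Theorem 6.4.** *If $\mathbf p$ meets no wall, then $G_{\mathbf p}$ is the seed at $p_0$. Otherwise, let $S$ be the object given by $\mathbf p$ up to its first visit to a wall. Among the later visits to walls, let $r$ be at the same wall as the preceding visit, and let $\ell$ be at the other wall. Then*
$$G_{\mathbf p}\cong(v+v^{-1})^rF^\ell S$$
*if $p_n$ is a wall, and $G_{\mathbf p}$ is induced from this object if $p_n$ is regular. Here $S$ is $Z$, $(v+v^{-1})Z$, $FZ$ or $Z\oplus Z'$, with $Z,Z'$ basic. Together with (6.1) and Theorem 6.3, this gives the graded characters of all simple modules.*

*Proof:* The isomorphism is (6.2). If $p_0$ is a wall, then $S=Z$. Otherwise $S=\operatorname{Res}_sY$ for the seed $Y$ at $p_0$. This is $(v+v^{-1})Z$ if $Y$ is induced from $s$, and $FZ$ if $Y$ is induced from $s'$. If $Y$ is proper, it is a sum of one or two basic objects. ∎

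The simple $B_n$-modules are among those of $A_n$, so their characters are now known as well.

**Corollary 6.5.** *Let $\operatorname{char}k=0$. Take any graded cellular basis of $b_n$ or $B_n$, for the grading of Theorem 4.2 or for a KLR grading as in §4.3. Then*
$$d_{\lambda\mu}(v)=[\Delta(\lambda):L(\mu)]_v\in v\,\mathbb N[v]\qquad(\lambda\ne\mu).$$
*Suppose that paths $\mathbf p(\mu)$ are chosen so that the matrix $\big(\dim_ve(\mathbf p(\mu))\Delta(\lambda)\big)$ is unitriangular. Write it as $\mathsf N\mathsf A$, where both factors are unitriangular, $\mathsf N$ has off-diagonal entries in $v\mathbb Z[v]$, and $\mathsf A$ is invariant under $v\mapsto v^{-1}$. Then $\mathsf N$ is the graded decomposition matrix.*

*Proof:* By Proposition 4.4 we may use our grading. The endomorphism algebra of the projective cover of $L(\mu)$ is a graded quotient of $\operatorname{End}(M)$, for an indecomposable $M$. By Theorem 6.3, and the rank one cases treated before it, its graded dimension lies in $1+v\mathbb N[v]$.

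By graded Brauer–Humphreys reciprocity [HM], this dimension is $\sum_\lambda d_{\lambda\mu}(v)^2$. Since $d_{\mu\mu}=1$ and all coefficients are non-negative, the first claim follows.

The given matrix is the product of the decomposition matrix and the matrix $\big(\dim_ve(\mathbf p(\mu))L(\lambda)\big)$. The latter is unitriangular and invariant under $v\mapsto v^{-1}$. A factorization of the stated form is unique, by induction on the distance from the diagonal. ∎

## 7. Examples.

**Example 7.1.** Let $a=1$ and $\delta=\gamma=0$, over any field. These parameters are not adjacency-free. By (4.1), the walls are the odd integers. For $n=2$, the two walks ending at $0$ have degree $1$, and those ending at $\pm2$ have degree $0$. So $\dim_vb_2=2+4v^2$. In general $\deg\beta=0$ and $\deg U_j=2(-1)^{j-1}$.

**Example 7.2.** Let $q^2=-1$, $q_L=1$ and $q_R=q$, so that $\alpha_1=\alpha_2=q$. One component of $\Gamma$ consists of the even walls $\pm2$ and the odd vertex $0$, which carries both marks. There is one basic object $Z$ at each wall. For $n=2N$, Theorem 6.4 gives
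$$\dim_vL(\mathsf T(j)Z)=\sum_\ell\binom N\ell(v+v^{-1})^{N-\ell}\tau_{\ell j}.$$
For $n=6$ and $j=1$ this is $3(v+v^{-1})^2+\tau_{31}$. So this simple module has dimension $13$ in characteristic $3$, and $14$ otherwise.

**Example 7.3.** Let $n=1$, $\kappa=0$ and $[\![q_L]\!][\![q_R]\!]\ne0$. Then $B_1$ has three simple modules, all of dimension one. Its Cartan matrix is
$$(1)\oplus\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
which is singular. The Cartan matrix of a cellular algebra is positive definite, so $B_1$ is not cellular. Thus the hypothesis $\kappa\ne0$ cannot be omitted from Theorem 5.3.
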